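\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmMain}{Theorem}
\newtheorem{corMain}[thmMain]{Corollary}
\newtheorem*{cited}{Theorem}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\Ej}{\mathbb{E}_j}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Twists of large order and cyclotomic ranks]{Twists of Large Order and Ranks of Elliptic Curves over Cyclotomic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of even weight and let $\e>0$. We prove that $L(1/2,f\otimes\chi)\neq 0$ for \emph{every} character $\chi$ modulo a large prime $q$ whose order is at least $q^{7/10+\e}$. It follows that the analytic and Mordell--Weil ranks of a fixed elliptic curve $E/\mb{Q}$ over $\mb{Q}(\mu_q)$ are $O(q^{7/10+\e})$. This lowers the exponent $7/8$ of Chinta and the exponent $45/52$ of Dasgupta and Khan.

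For arbitrary conductors coprime to the level we obtain non-vanishing with the exponent $3/4$, and deduce that both ranks over $\mb{Q}(\mu_n)$ are at most $n^{3/4+\e}$ for almost all $n$. The proofs combine sparsity estimates for the small integers and small fractions in the kernel of $\chi$ with a fourth moment bound for Galois averages of root numbers.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}
Let $E/\mb{Q}$ be an elliptic curve. For an abelian number field $F$, write $\rk E(F)$ for the Mordell--Weil rank and $\rk_{\rm an}E(F)$ for the order of vanishing of $L(s,E/F)$ at $s=1$. This $L$-function is a product of twists $L(s,E,\chi)$ by Dirichlet characters. The growth of the rank in abelian extensions is therefore tied to the question of which values $L(1,E,\chi)$ vanish.

The answer is expected to depend on the order of $\chi$. David, Fearnley and Kisilevsky \cite{DFK} conjectured that only finitely many twists of a given prime order at least $7$ vanish. Mazur and Rubin \cite{MR} conjectured finiteness among all even characters whose order $d$ satisfies $\phi(d)>4$.

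Unconditionally, Rohrlich \cite{Roh} proved that only finitely many vanishing twists have conductor supported on a fixed finite set of primes. He used the fact that vanishing is preserved by Galois conjugation of $\chi$, and averaged over the conjugates. Chinta \cite{Chi} added a mollifier to this average and treated characters of large prime conductor $q$ and order at least $q^{7/8+\e}$. He deduced that
\begin{equation}\label{eq:chinta}
\rk_{\rm an}E(\mb{Q}(\mu_q))\ll_{E,\e}q^{7/8+\e},
\end{equation}
where $\mu_q$ is the group of $q$th roots of unity. The best exponent in \eqref{eq:chinta} known to us is $45/52=0.865\ldots$, due to Dasgupta and Khan \cite{DK}.

\subsection{Motivating Questions}
These results leave two natural questions.

\begin{ques}\label{q:prime}
How large must the order of a character $\chi$ modulo a prime be in order to force $L(1,E,\chi)\neq0$?
\end{ques}

\begin{ques}\label{q:comp}
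Does a power saving as in \eqref{eq:chinta} hold over $\mb{Q}(\mu_n)$ for typical composite $n$?
\end{ques}

Both questions meet the same obstacle. Averaging over the conjugates of $\chi$ does not affect those terms $n$ of the $L$-series for which $\chi(n)=1$. Even if $\chi$ has very large order, we do not know how to exclude $\chi(2)=\chi(3)=\chi(5)=1$. Such terms might cancel the term $n=1$, and removing them by a long mollifier is expensive. We will see that they are always sparse enough for a mollifier of arbitrarily small power length to suffice.

\subsection{Main Results}
Throughout, $f$ is a fixed holomorphic newform of even weight $k\geq2$, level $N$ and arbitrary nebentypus. Its Fourier coefficients are $\lambda_f(n)n^{(k-1)/2}$, and we write
$$
L(s,f\otimes\chi):=\sum_{n\geq1}\frac{\lambda_f(n)\chi(n)}{n^s},
$$
so that the central point is $s=1/2$. Our principal result concerns Question \ref{q:prime}.

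\begin{thmMain}\label{thm:prime}
Let $\e>0$ and let $q\geq q_0(f,\e)$ be prime. Then $L(1/2,f\otimes\chi)\neq0$ for every character $\chi$ modulo $q$ of order at least $q^{7/10+\e}$.
\end{thmMain}

At the price of a larger exponent, the factorization of the conductor can be arbitrary.

\begin{thmMain}\label{thm:all}
Let $\e>0$ and let $q\geq q_0(f,\e)$ be an integer coprime to $N$. Then $L(1/2,f\otimes\chi)\neq0$ for every primitive character $\chi$ modulo $q$ of order at least $q^{3/4+\e}$.
\end{thmMain}

These theorems give the following rank bounds, the last of which answers Question \ref{q:comp}. Here $\lambda(n)$ is Carmichael's function, the exponent of $(\mb{Z}/n\mb{Z})^\times$.

\begin{corMain}\label{cor:rank}
Let $E/\mb{Q}$ be an elliptic curve of conductor $N$, let $\e>0$, and put
$$
R_E(n):=\max\{\rk E(\mb{Q}(\mu_n)),\ \rk_{\rm an}E(\mb{Q}(\mu_n))\}.
$$
\begin{enumerate}[(a)]
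\item For all primes $q$ we have $R_E(q)\ll_{E,\e}q^{7/10+\e}$.
\item For all $n$ coprime to $N$ we have $R_E(n)\ll_{E,\e}n^{3/4+\e}\phi(n)/\lambda(n)$.
\item For all $n$ outside a set of natural density zero we have $R_E(n)\leq n^{3/4+\e}$.
\end{enumerate}
\end{corMain}

\subsection{More precise results}
Fix a positive integer $c$, which will account for the coefficient field of $f$. If $\chi$ is primitive modulo $q$ and has order $d$, we write $\Ej$ for the average over
$$
j\in U_d:=\{j\in(\mb{Z}/d\mb{Z})^\times:\ j\equiv1\pmod{(c,d)}\}.
$$
Each of the characters $\chi^j$ with $j\in U_d$ is again primitive of order $d$. Implied constants may depend on $f$, $c$ and $\e$, and $q^{o(1)}$ denotes a quantity that is $O_\eta(q^\eta)$ for every $\eta>0$.

Define $\mu_f$ by $\sum_a\mu_f(a)a^{-s}=L(s,f)^{-1}$, and set
$$
M_X(\chi):=\sum_{a\leq X}\frac{\mu_f(a)\chi(a)}{\sqrt a}.
$$
Theorems \ref{thm:prime} and \ref{thm:all} come from the following asymptotic formula.

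\begin{thm}\label{thm:moment}
Let $0<\e\leq1/100$. Let $\chi$ be a primitive character of order $d$ modulo $q$, where $(q,N)=1$. Assume that either
\begin{enumerate}[(a)]
\item $q$ is prime and $d\geq q^{7/10+\e}$, or
\item $d\geq q^{3/4+\e}$.
\end{enumerate}
Then, with $X=q^{\e/2}$,
$$
\Ej\,L(1/2,f\otimes\chi^j)M_X(\chi^j)=1+O(q^{-\e/200}).
$$
\end{thm}

To get below the exponent $3/4$ we need an estimate for the root numbers along the orbit. Put $e(t):=e^{2\pi it}$, let $g(\chi):=\sum_{u\bmod q}\chi(u)e(u/q)$ be the Gauss sum, and define
\begin{equation}\label{eq:Kdef}
K(x):=\Ej\,\frac{g(\chi^j)^2}{q}\,\bar\chi^j(x).
\end{equation}

\begin{thm}\label{thm:root}
Let $q$ be prime and let $\chi$ be a character modulo $q$ of order $d\geq q^{2/3}$. Uniformly for $(b,q)=1$ and $1\leq T\leq d$,
$$
\sum_{n\leq T}|K(bn)|\ll q^{o(1)}\,T^{3/4}\left(\frac1d+\frac{q^{3/2}}{d^3}\right)^{1/4}.
$$
\end{thm}

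\subsection{Remarks on the results}

\begin{rem}
We do not answer Question \ref{q:prime} completely. The conjectures above suggest that $7/10$ can be replaced by $0$, and this remains open. The estimates used here cannot go below $2/3$; see Section \ref{subsec:strategy}. The gap between $2/3$ and $7/10$ is caused by the term $q^{3/2}/d^3$ in Theorem \ref{thm:root}.
\end{rem}

\begin{rem}
The framework of a mollified Galois average of an unbalanced approximate functional equation is that of \cite{Roh} and \cite{Chi}. Multiplying together small elements of a subgroup in order to count them is also a known device; see Konyagin and Shparlinski \cite{KS}, and Bourgain, Konyagin and Shparlinski \cite{BKS} for fractions. Our contribution is to use this device to make the mollifier essentially free of cost, and to prove Theorem \ref{thm:root}.
\end{rem}

\begin{rem}
The factor $\phi(n)/\lambda(n)$ in Corollary \ref{cor:rank}(b) reflects a limitation of Galois averaging. When $\lambda(n)$ is small, every character modulo $n$ has few conjugates, and our bound is trivial.
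\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:elem} contains two elementary counting results for subgroups of $(\mb{Z}/q\mb{Z})^\times$. In Section \ref{sec:back} we collect the facts that we need about twisted $L$-values, deduce the main results from Theorem \ref{thm:moment}, and outline its proof. Theorem \ref{thm:root} is proved in Section \ref{sec:root}, and Theorem \ref{thm:moment} in Section \ref{sec:moment}.

\section{Elementary Arguments on Small Elements of Subgroups}\label{sec:elem}

We write $\tau_r$ for the $r$-fold divisor function, $\tau=\tau_2$, and $\bar n$ for the inverse of $n$ modulo $q$.

\subsection{Small integers}

\begin{prop}\label{prop:integers}
Let $H$ be a subgroup of $(\mb{Z}/q\mb{Z})^\times$, let $r\geq1$ be an integer and let $1\leq T\leq q^2$. Then
$$
|\{n\leq T:\ n \bmod q\in H\}|\ll_r q^{o(1)}\,|H|^{1/r}\left(1+\frac{T^r}{q}\right)^{1/r}.
$$
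\end{prop}

\begin{proof}
A product of $r$ integers from this set is at most $T^r$ and lies in $H$ modulo $q$. There are at most $|H|(1+T^r/q)$ such integers $n$. Each of them arises from at most $\tau_r(n)\ll_r q^{o(1)}$ ordered $r$-tuples.
\end{proof}

\subsection{Small fractions}
The next result shows that, for a sufficiently small subgroup, the number of pairs of small integers in a common coset is hardly larger than the number of diagonal pairs.

\begin{prop}\label{prop:energy}
Let $q$ be prime, and let $H\leq\mb{F}_q^\times$ have order $m$ and index $d$, where $m^2\leq d$. Then for $1\leq T\leq d$,
$$
\mc{E}(T):=|\{(n_1,n_2):\ 1\leq n_1,n_2\leq T,\ n_1\bar n_2\in H\}|\ll q^{o(1)}T.
$$
\end{prop}

\begin{proof}
Let $\mc{P}$ be the set of coprime pairs $(a,b)$ with $1\leq a,b<q$ and $a\bar b\in H$. We call $\max\{a,b\}$ the height of the pair. Extracting the greatest common divisor of $n_1$ and $n_2$ gives
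\begin{equation}\label{eq:Esum}
\mc{E}(T)=\sum_{(a,b)\in\mc{P}}\left\lfloor\frac{T}{\max\{a,b\}}\right\rfloor.
\end{equation}
Suppose that two distinct pairs $(a,b),(a',b')\in\mc{P}$ of height at most $B$ represent the same element of $H$. Then $ab'-a'b$ is a non-zero multiple of $q$, so
$$
\left|\frac{a}{a+b}-\frac{a'}{a'+b'}\right|\geq\frac{q}{4B^2}.
$$
Hence $\mc{P}$ contains at most $m(1+4B^2/q)$ pairs of height at most $B$. By dyadic decomposition, the pairs of height greater than $m$ contribute to \eqref{eq:Esum} at most
$$
\sum_{\substack{B=2^im<T\\ i\geq0}}\frac TB\cdot m\left(1+\frac{16B^2}{q}\right)\ll T+\frac{mT^2}{q}\ll T.
$$
Since $y\leq2\lfloor y\rfloor$ for $y\geq1$, the remaining pairs contribute at most $2T\mc{E}(m)/m$. As $\mc{E}(m)\geq m$, we obtain
\begin{equation}\label{eq:Erec}
\mc{E}(T)\ll T\,\frac{\mc{E}(m)}{m}\qquad(1\leq T\leq d).
\end{equation}

Now multiply two pairs counted by $\mc{E}(m)$ coordinatewise. The result is counted by $\mc{E}(m^2)$, and by the divisor bound it arises in at most $q^{o(1)}$ ways. Applying \eqref{eq:Erec} with $T=m^2$, we find
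$$
\mc{E}(m)^2\ll q^{o(1)}\mc{E}(m^2)\ll q^{o(1)}m\,\mc{E}(m).
$$
Thus $\mc{E}(m)\ll q^{o(1)}m$, and \eqref{eq:Erec} completes the proof.
\end{proof}

\section{Background and Proof Strategy}\label{sec:back}

\subsection{A primer on twisted central values}
Deligne's bound gives $|\lambda_f(n)|\leq\tau(n)$ and $|\mu_f(n)|\leq\tau(n)$. Let $\chi$ be primitive modulo $q$ with $(q,N)=1$. Then $f\otimes\chi$ is a newform of level $Nq^2$. Its root number has the form
\begin{equation}\label{eq:rootno}
\omega(\chi)=\omega_{f,q}\,\chi(N)\frac{g(\chi)^2}{q},
\end{equation}
where $|\omega_{f,q}|=1$ and $\omega_{f,q}$ depends only on $f$ and $q$ \cite[Prop. 14.20]{IK}. Splitting the Mellin integral of $f\otimes\chi$ gives the usual exact formula
\begin{equation}\label{eq:afe}
L(1/2,f\otimes\chi)=\sum_{n\geq1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}V\Big(\frac nY\Big)+\omega(\chi)\sum_{n\geq1}\frac{\bar{\lambda_f(n)\chi(n)}}{\sqrt n}V\Big(\frac nZ\Big)
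\end{equation}
for any $Y,Z>0$ with $YZ=Nq^2/(4\pi^2)$. Here
$$
V(y):=\frac{1}{\Gamma(k/2)}\int_y^\infty e^{-t}t^{k/2-1}\,dt
$$
is decreasing, and satisfies $V(y)=1+O(y)$ and $0\leq V(y)\ll e^{-y/2}$.

We use two arithmetic results.

\begin{cited}[{Shimura \cite[Thm. 1]{Shi}}]
For every automorphism $\sigma$ of $\mb{C}$, we have $L(1/2,f\otimes\chi)=0$ if and only if $L(1/2,f^\sigma\otimes\chi^\sigma)=0$. Here $f^\sigma$ is obtained by applying $\sigma$ to the Fourier coefficients of $f$.
\end{cited}

\begin{cited}[{Kato \cite[Cor. 14.3]{Kato}}]
Let $E/\mb{Q}$ be an elliptic curve, let $F/\mb{Q}$ be a finite abelian extension, and let $\chi$ be a character of its Galois group. If $L(1,E,\chi)\neq0$, then the $\chi$-component of $E(F)\otimes\mb{C}$ is zero.
\end{cited}

Here and below we use the modularity of elliptic curves over $\mb{Q}$ \cite{BCDT}.

Finally, we record the substitute for orthogonality in a Galois orbit. For a character $\chi$ modulo $q$ of order $d$, put
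$$
m:=|\ker\chi|=\frac{\phi(q)}{d},\qquad w(n):=\Ej\,\chi^j(n).
$$
Thus $w(1)=1$ and $|w|\leq1$, and $w(n)=0$ when $(n,q)>1$.

\begin{lem}\label{lem:w}
If $\chi(n)$ is a root of unity of exact order $\ell$, then $|w(n)|\leq c/\phi(\ell)$. Consequently,
$$
\sum_{h\bmod q}|w(h)|^2\leq\sum_{h\bmod q}|w(h)|\leq c\,m\,\tau(d).
$$
\end{lem}

\begin{proof}
Put $\zeta=\chi(n)$ and $c'=(c,\ell)$. By the Chinese remainder theorem, reduction maps $U_d$ onto $U_\ell$. Hence $w(n)$ is the average of $\zeta^j$ over $j\in U_\ell$, a group of order at least $\phi(\ell)/c$. By M\"obius inversion,
$$
\sum_{j\in U_\ell}\zeta^j=\sum_{\substack{t\mid\ell\\(t,c')=1}}\mu(t)\sum_{\substack{j\bmod\ell\\ t\mid j,\ j\equiv1\bmod c'}}\zeta^j.
$$
The inner sum runs over one residue class modulo $tc'$, and $tc'\mid\ell$. It vanishes unless $tc'=\ell$, in which case it has a single term. The left side therefore has modulus at most $1$, which proves the first claim. The second follows because, for each $\ell\mid d$, there are exactly $m\phi(\ell)$ residues $h$ for which $\chi(h)$ has order $\ell$.
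\end{proof}

\subsection{Deductions of the main results}

\begin{proof}[Proof of Theorems \ref{thm:prime} and \ref{thm:all} assuming Theorem \ref{thm:moment}]
We may assume that $\e\leq1/100$ and, in Theorem \ref{thm:prime}, that $q>N$. Let $F_f$ be the number field generated by the Fourier coefficients of $f$. Choose $c$ so that $F_f\cap\mb{Q}^{\rm ab}\subseteq\mb{Q}(\mu_c)$.

Let $j\in U_d$. There is an automorphism of $\mb{Q}^{\rm ab}$ that fixes $\mu_c$ pointwise and acts on $\mu_d$ by $\zeta\mapsto\zeta^j$. It is trivial on $F_f\cap\mb{Q}^{\rm ab}$, so it extends to an automorphism $\sigma$ of $\mb{C}$ that is trivial on $F_f$. Then $f^\sigma=f$ and $\chi^\sigma=\chi^j$.

If $L(1/2,f\otimes\chi)=0$, Shimura's theorem shows that every term of the average in Theorem \ref{thm:moment} vanishes. This is impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
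Fix $B\geq1$. Consider a large integer $n=n_1n_2$, where $n_1\leq B$ is composed of primes dividing $N$ and $(n_2,N)=1$. In this proof constants may depend on $E$ and $B$. Let $\theta=7/10+\e/2$ if $n$ is prime, and $\theta=3/4+\e/2$ otherwise.

Write a character modulo $n$ as $\chi=\chi_1\chi_2$, with $\chi_i$ modulo $n_i$. Let $f_1$ be the newform attached to the twist of $E$ by $\chi_1$, and let $\chi_2^*$ be the primitive character inducing $\chi_2$. There are only finitely many possible $f_1$, and their levels are coprime to $n_2$. The functions $L(s+1/2,E,\chi)$ and $L(s,f_1\otimes\chi_2^*)$ agree up to finitely many Euler factors, which are finite and non-zero at $s=1/2$.

If $\chi$ has order greater than $Bn^\theta$, then $\chi_2^*$ has order greater than $n^\theta$, and so its conductor lies between $n^\theta$ and $n$. Theorems \ref{thm:prime} and \ref{thm:all} then give $L(1,E,\chi)\neq0$.

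The character group modulo $n$ has a cyclic direct factor of order $\lambda(n)$. So it has at most $d\phi(n)/\lambda(n)$ elements of any given order $d\mid\lambda(n)$. The set $\mc{Z}$ of characters modulo $n$ with $L(1,E,\chi)=0$ therefore satisfies
\begin{equation}\label{eq:Z}
|\mc{Z}|\ll n^{\theta+o(1)}\frac{\phi(n)}{\lambda(n)}.
\end{equation}
Each twist vanishes at the central point to order $O(\log n)$ \cite[Prop. 5.7]{IK}. Hence the analytic rank is $O(|\mc{Z}|\log n)$.

By Kato's theorem, only characters in $\mc{Z}$ contribute to the Mordell--Weil rank. By Shimura's theorem, $\mc{Z}$ is a union of Galois orbits. An orbit of characters of order $d$ has $\phi(d)$ elements. It contributes at most $\rk E(F)$, where $F$ is the associated cyclic field, which has degree $d$ and absolute discriminant at most $n^d$. Put $F'=F(E[2])$. A complete $2$-descent \cite[Prop. X.1.4]{Sil} and the trivial bound for the class number $h_{F'}$ give
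$$
\rk E(F)\ll[F':\mb{Q}]+\log h_{F'}\ll d+\log|\operatorname{disc}F'|\ll d\log n.
$$
Since $d/\phi(d)\ll n^{o(1)}$, we conclude that $R_E(n)\ll n^{o(1)}|\mc{Z}|$.

Parts (a) and (b) now follow from \eqref{eq:Z} with $B=1$. For (c), Erd\H{o}s, Pomerance and Schmutz \cite{EPS} proved that $\lambda(n)=n^{1-o(1)}$ on a set of density one. The exceptions to (c) with $n_1\leq B$ thus have density zero. The integers with $n_1>B$ have upper density at most $\sum_{n_1>B,\ n_1\mid N^\infty}1/n_1$, which tends to $0$ as $B\to\infty$.
\end{proof}

\subsection{Strategy of Proof of Theorem \ref{thm:moment}}\label{subsec:strategy}
We ignore small powers of $q$ in this outline, so that $m\approx q/d$ and $YZ\approx q^2$. Multiply \eqref{eq:afe} by the mollifier and average over the orbit.

In the first sum, $n=1$ gives the main term and the mollifier removes the terms $1<n\leq X$. The others are weighted by $w(n)$, which behaves like the indicator function of $\ker\chi$. By Proposition \ref{prop:integers}, the terms with $n\approx T$ contribute at most
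$$
\Big(\frac{m}{T^{r/2}}\Big)^{1/r}+\Big(\frac{T^{r/2}}{d}\Big)^{1/r}
$$
for any fixed $r$. With $r=1$ alone we would need $X>m^2$. If $d>m^2$, however, then for any $T<d^2$ there is an $r$ with $m<T^{r/2}<d$. We may therefore take $X$ to be a tiny power of $q$, and $Y\approx d^2$.

The second sum then has length $Z\approx m^2$ and is weighted by $K$. Weil's bound gives $K\ll m/\sqrt q$, which suffices when $m<q^{1/4}$. Theorem \ref{thm:root} suffices when $Z<d$ and $Z<d^3/q^{3/2}$. These two conditions amount to $d>q^{2/3}$ and $d>q^{7/10}$ respectively.

\section{Proof of Theorem \ref{thm:root}}\label{sec:root}

\subsection{Reduction to Kloosterman sums}
For any modulus $q$ and any integer $y$, let
$$
S(y):=\sum_{\substack{u\bmod q\\(u,q)=1}}e\Big(\frac{u+y\bar u}{q}\Big).
$$
This sum is real, and $|S(y)|\leq\tau(q)\sqrt q$ by Weil's bound \cite[Cor. 11.12]{IK}. Expanding the square gives $g(\chi)^2=\sum_{y\bmod q}\chi(y)S(y)$. Substituting $y=hx$ in \eqref{eq:Kdef}, we get
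\begin{equation}\label{eq:KS}
K(x)=\frac1q\sum_{h\bmod q}w(h)S(hx)\qquad\text{for }(x,q)=1.
\end{equation}
In particular, Lemma \ref{lem:w} shows that for every modulus $q$,
\begin{equation}\label{eq:Ksup}
|K(x)|\ll m\,q^{-1/2+o(1)}.
\end{equation}
For the rest of this section $q$ is prime.

\subsection{The fourth moment}
Call a quadruple $(h_1,\ldots,h_4)$ \emph{paired} if, after reordering, $h_1=h_2$ and $h_3=h_4$. The following lemma is a special case of the general results on sums of products of Fouvry, Kowalski and Michel \cite{FKM}. We give a direct proof.

\begin{lem}\label{lem:four}
If $(h_1,\ldots,h_4)\in(\mb{F}_q^\times)^4$ is not paired, then
$$
\sum_{x\in\mb{F}_q}S(h_1x)S(h_2x)S(h_3x)S(h_4x)\ll q^{5/2}.
$$
\end{lem}

\begin{proof}
Opening the Kloosterman sums and summing over $x$ gives
$$
q\sum_{u\in\mc{U}}e\Big(\frac{u_1+u_2+u_3+u_4}{q}\Big),\qquad\mc{U}:=\Big\{u\in(\mb{F}_q^\times)^4:\ \sum_{i}\frac{h_i}{u_i}=0\Big\}.
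$$
The group $\mb{F}_q^\times$ acts freely on $\mc{U}$ by scaling. The orbits correspond to solutions of $v_1+v_2+v_3=-1$ in $\mb{F}_q^\times$, so there are $q^2-3q+3$ of them. An orbit contributes $q-1$ to the sum over $u$ if $\sum_iu_i=0$ on it, and $-1$ otherwise. The sum in the lemma therefore equals
\begin{equation}\label{eq:count}
q\big(qP-(q^2-3q+3)\big).
\end{equation}
Here $P$ counts the $\mb{F}_q$-points with non-zero coordinates on
$$
C:\quad\sum_iu_i=0,\qquad\sum_ih_i\prod_{i'\neq i}u_{i'}=0\qquad\text{in }\mb{P}^3.
$$

We claim that $C$ contains no line over $\bar{\mb{F}}_q$. Suppose it does, and regard the $u_i$ as linear forms on that line. If one of them were identically zero, the cubic equation would force a second to be identically zero. The linear equation would then leave only a point. So all four forms are non-zero, and $\sum_ih_i/u_i=0$ identically on the line.

The poles in this identity must cancel, so each $u_i$ is proportional to another. The four forms are not all proportional, since they parametrize a line. After reordering, we thus have $u_2=\alpha u_1$ and $u_4=\beta u_3$, with $u_1$ and $u_3$ linearly independent. The relation $\sum_iu_i=0$ gives $\alpha=\beta=-1$. Then $(h_1-h_2)/u_1+(h_3-h_4)/u_3=0$, so the quadruple is paired. This contradiction proves the claim.

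It follows that $C$ is an absolutely irreducible plane cubic. It has $q+O(\sqrt q)$ rational points, by Hasse's theorem if it is smooth and by rational parametrization if it is singular. At most $12$ of these have a zero coordinate. Hence $P=q+O(\sqrt q)$, and \eqref{eq:count} is $O(q^{5/2})$.
\end{proof}

Put $H=\ker\chi$. By \eqref{eq:Kdef}, the function $K$ is constant on each coset of $H$.

\begin{lem}\label{lem:fourth}
We have
$$
\sum_{\gamma\in\mb{F}_q^\times/H}|K(\gamma)|^4\ll q^{o(1)}\left(\frac1d+\frac{q^{3/2}}{d^3}\right).
$$
\end{lem}

\begin{proof}
Use \eqref{eq:KS}, include $x=0$ by positivity, and expand the fourth power. This gives
$$
\sum_{x\in\mb{F}_q^\times}|K(x)|^4\leq\frac1{q^4}\sum_{h_1,\ldots,h_4\in\mb{F}_q^\times}\ \prod_{i=1}^4|w(h_i)|\ \Big|\sum_{x\in\mb{F}_q}\prod_{i=1}^4S(h_ix)\Big|.
$$
For paired quadruples the sum over $x$ is $O(q^3)$ by Weil's bound. For the others we apply Lemma \ref{lem:four}. By Lemma \ref{lem:w}, the total is
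$$
\ll\frac1q\Big(\sum_h|w(h)|^2\Big)^2+\frac1{q^{3/2}}\Big(\sum_h|w(h)|\Big)^4\ll q^{o(1)}\Big(\frac{m^2}{q}+\frac{m^4}{q^{3/2}}\Big).
$$
Each coset has $m$ elements. Dividing by $m$ and using $m\leq q/d$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
For a coset $\gamma$ of $H$, let $\nu(\gamma)$ be the number of $n\leq T$ lying in $\gamma$. Then $\sum_\gamma\nu(\gamma)\leq T$. Since $d\geq q^{2/3}$, we have $m^2\leq d$, and Proposition \ref{prop:energy} gives
$$
\sum_\gamma\nu(\gamma)^2=\mc{E}(T)\ll q^{o(1)}T.
$$
By H\"older's inequality,
$$
\sum_{n\leq T}|K(bn)|=\sum_\gamma\nu(\gamma)|K(b\gamma)|\leq\Big(\sum_\gamma\nu(\gamma)\Big)^{1/2}\Big(\sum_\gamma\nu(\gamma)^2\Big)^{1/4}\Big(\sum_\gamma|K(b\gamma)|^4\Big)^{1/4}.
$$
Multiplication by $b$ permutes the cosets, so Lemma \ref{lem:fourth} bounds the last factor. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:moment}}\label{sec:moment}

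We may assume that $q$ is large. Let $\theta=7/10+\e$ in case (a) and $\theta=3/4+\e$ in case (b). In both cases,
\begin{equation}\label{eq:dm}
d\geq q^\theta\geq q^{7/10},\qquad m\leq q^{1-\theta}\leq q^{3/10}.
\end{equation}
Set
$$
\delta:=\e/2,\qquad X=q^\delta,\qquad Y:=q^{2\theta-3\delta},\qquad Z:=\frac{Nq^2}{4\pi^2Y}.
$$
By \eqref{eq:rootno} and \eqref{eq:afe}, the average in the theorem equals $\Sigma_1+\omega_{f,q}\Sigma_2$, where
\begin{align*}
\Sigma_1&:=\sum_{a\leq X}\sum_{n\geq1}\frac{\mu_f(a)\lambda_f(n)}{\sqrt{an}}V\Big(\frac nY\Big)w(an),\\
\Sigma_2&:=\sum_{\substack{a\leq X\\(a,q)=1}}\sum_{n\geq1}\frac{\mu_f(a)\bar{\lambda_f(n)}}{\sqrt{an}}V\Big(\frac nZ\Big)K(n\,\bar{aN}).
\end{align*}

\subsection{The sum $\Sigma_1$}
We first show that the partial sums of $|w|$ stay below the square-root threshold throughout the relevant range.

\begin{lem}\label{lem:sparse}
For $q^\delta\leq T\leq q^{2\theta-\delta}$,
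$$
\sum_{n\leq T}|w(n)|\ll T^{1/2}q^{-\delta/52+o(1)}.
$$
\end{lem}

\begin{proof}
For $\ell\mid d$, the group $H_\ell:=\ker\chi^\ell$ has order $\ell m$. Lemma \ref{lem:w} gives
$$
|w(n)|\leq c\sum_{\ell\mid d}\frac{1_{H_\ell}(n)}{\phi(\ell)}.
$$
Apply Proposition \ref{prop:integers} to each $H_\ell$. Since $m/q\leq1/d$ and $\sum_{\ell\mid d}\ell/\phi(\ell)\ll q^{o(1)}$, we obtain, for every integer $r\geq1$,
\begin{equation}\label{eq:Wr}
\frac1{\sqrt T}\sum_{n\leq T}|w(n)|\ll_rq^{o(1)}\left(\Big(\frac{m}{T^{r/2}}\Big)^{1/r}+\Big(\frac{T^{r/2}}{d}\Big)^{1/r}\right).
\end{equation}

If $T>q^{13/10}$, take $r=1$. By \eqref{eq:dm}, the two terms in parentheses are at most $q^{-7/20}$ and $q^{-\delta/2}$ respectively.

Otherwise, let $r$ be the least positive integer with $T^r\geq q^{13/20}$. Then $T^r\leq q^{13/10}$. This is clear if $r=1$, and if $r\geq2$ then both $T$ and $T^{r-1}$ are less than $q^{13/20}$. In particular $r\leq13/(10\delta)$, so $r$ is bounded in terms of $\e$. By \eqref{eq:dm},
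$$
\frac{m}{T^{r/2}}\leq q^{-1/40},\qquad\frac{T^{r/2}}{d}\leq q^{-1/20}.
$$
Both terms in parentheses in \eqref{eq:Wr} are therefore at most $q^{-1/(40r)}\leq q^{-\delta/52}$.
\end{proof}

Group the terms of $\Sigma_1$ according to the product of the two variables:
$$
\Sigma_1=\sum_{n\geq1}\frac{\beta(n)w(n)}{\sqrt n},\qquad\beta(n):=\sum_{\substack{a\mid n\\a\leq X}}\mu_f(a)\lambda_f(n/a)V\Big(\frac{n}{aY}\Big).
$$
For $n\leq X$ the condition $a\leq X$ is automatic. Since $\mu_f$ is the Dirichlet inverse of $\lambda_f$, we have in this range
$$
\beta(n)=1_{n=1}+O\big(\tau_4(n)X/Y\big).
$$
These terms contribute $1+O(X^2/Y)=1+O(1/q)$.

For all $n$ we have $|\beta(n)|\leq\tau_4(n)V(n/(XY))$. The terms with $n>XYq^\delta=q^{2\theta-\delta}$ thus contribute $O(1/q)$. In the remaining range $X<n\leq q^{2\theta-\delta}$, we use $\beta(n)\ll q^{o(1)}$ and apply Lemma \ref{lem:sparse} on dyadic intervals. This yields
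\begin{equation}\label{eq:S1}
\Sigma_1=1+O\big(q^{-\e/104+o(1)}\big).
\end{equation}

\subsection{The sum $\Sigma_2$}
Put $T_0:=q^{2-2\theta+4\delta}$, so that $T_0\asymp Zq^\delta$. Since $|K|\leq1$, the terms with $n>T_0$ contribute $O(1/q)$. Summing trivially over $a$ gives
\begin{equation}\label{eq:S2}
\Sigma_2\ll q^{\e/4+o(1)}\max_{(b,q)=1}\ \sum_{n\leq T_0}\frac{|K(bn)|}{\sqrt n}+\frac1q.
\end{equation}

\underline{Case (a).} Here $q$ is prime and $T_0=q^{3/5}\leq d$. As $\e\leq1/100$, we have
$$
\frac1d+\frac{q^{3/2}}{d^3}\ll q^{-3/5-3\e}.
$$
Theorem \ref{thm:root} and partial summation give, uniformly in $b$,
$$
\sum_{n\leq T_0}\frac{|K(bn)|}{\sqrt n}\ll q^{o(1)}\big(T_0\,q^{-3/5-3\e}\big)^{1/4}=q^{-3\e/4+o(1)}.
$$

\underline{Case (b).} Here $T_0=q^{1/2}$ and $m\leq q^{1/4-\e}$. By \eqref{eq:Ksup},
$$
\sum_{n\leq T_0}\frac{|K(bn)|}{\sqrt n}\ll T_0^{1/2}\,m\,q^{-1/2+o(1)}\ll q^{-\e+o(1)}.
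$$

\underline{Conclusion.} In both cases \eqref{eq:S2} gives $\Sigma_2\ll q^{-\e/2+o(1)}$. Together with \eqref{eq:S1}, this shows that
$$
\Sigma_1+\omega_{f,q}\Sigma_2=1+O(q^{-\e/200}),
$$
which proves Theorem \ref{thm:moment}. \qed

\begin{thebibliography}{99}

\bibitem{BKS} J. Bourgain, S. V. Konyagin and I. E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), Art. ID rnn090.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\mb{Q}$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001), 843--939.

\bibitem{Chi} G. Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. 544 (2002), 13--24.

\bibitem{DK} A. Dasgupta and R. Khan, preprint on analytic ranks of elliptic curves over cyclotomic fields.

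\bibitem{DFK} C. David, J. Fearnley and H. Kisilevsky, \emph{Vanishing of $L$-functions of elliptic curves over number fields}, in Ranks of Elliptic Curves and Random Matrix Theory, London Math. Soc. Lecture Note Ser. 341 (2007), 247--259.

\bibitem{EPS} P. Erd\H{o}s, C. Pomerance and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. 58 (1991), 363--385.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{A study in sums of products}, Philos. Trans. Roy. Soc. A 373 (2015), 20140309.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

\bibitem{KS} S. V. Konyagin and I. E. Shparlinski, \emph{Character Sums with Exponential Functions and their Applications}, Cambridge Tracts in Math. 136, 1999.

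\bibitem{MR} B. Mazur and K. Rubin, \emph{Arithmetic conjectures suggested by the statistical behavior of modular symbols}, Exp. Math. 32 (2023), 657--672.

\bibitem{Roh} D. E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984), 409--423.

\bibitem{Shi} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977), 211--221.

\bibitem{Sil} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\end{thebibliography}

\end{document}
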